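# Propagating Modes of Tensor Gauge Fields of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Savvidy's extension of Yang–Mills theory the free second-rank gauge field carries helicities $\pm2,0$ of positive norm. The rank-$(s+1)$ field was expected to carry helicities $\pm(s+1)$ and doublets of helicities $\pm(s-1),\pm(s-3),\dots$, again of positive norm. We determine its helicities and norms for every rank. At the proposed value of the coupling constant there are $(s^3+3s^2-s+6)/3$ modes, and from the third rank on some of them have negative norm. No other value of the coupling constant makes all norms positive. We then construct, for every rank, a different kinetic term which has the expected spectrum and only positive norms. It is local, quadratic in the same field strength tensor, and contains no auxiliary fields. The residue of its current–current amplitude is a sum of positive terms, one for each polarization.

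## 1. *Introduction*

String spectra contain particles of unbounded spin, which are expected to become effectively massless at very high energies [1]. Free Lagrangians for massless particles of any spin have long been known [2, 3], while their interactions remain a difficult problem.

Savvidy proposed to fix these interactions by extending the Yang–Mills gauge principle to fields $A^a_{\mu\lambda_1\dots\lambda_s}$, symmetric in the indices $\lambda$ and otherwise unconstrained [4]. The Lagrangian is a combination of two series of invariant forms, quadratic in the field strengths:

$$\mathcal L=\mathcal L_1+g_2\mathcal L_2+g_2'\mathcal L_2'+g_3\mathcal L_3+g_3'\mathcal L_3'+\dots \tag{1.1}$$

We study its free limit in four dimensions, with $\eta=(-,+,+,+)$, and drop the group index. Introduce

$$A_\mu(x,e)=A_{\mu\lambda_1\dots\lambda_s}e^{\lambda_1}\cdots e^{\lambda_s},\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu ,$$

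and let $\langle\dots\rangle$ be the sum over Wick pairings with $\langle e^\mu e^\nu\rangle=\eta^{\mu\nu}$. By eqs. (4) and (5) of [6], the kinetic term of the rank-$(s+1)$ field is

$$\mathcal K_s=-\frac\alpha4\langle F_{\mu\nu}F^{\mu\nu}\rangle+\frac\beta4\langle F_{\mu\nu}e^\nu F^{\mu\rho}e_\rho\rangle,\qquad \beta=\frac{g'_{s+1}}{s\,s!},\quad \alpha=\frac{g_{s+1}}{s!}+\beta . \tag{1.2}$$

Up to normalization it depends only on $\kappa=2\alpha/\beta$.

Konitopoulos and Savvidy showed that for $s=1$ and $g_2'=g_2$ it describes three polarizations of positive norm, with helicities $\pm2,0$ [5]. For $s=2$ Savvidy found helicities $\pm3,\pm1,\pm1$ and concluded that there are no negative norms [6]. For general rank he proposed

$$g'_{s+1}=\frac{2s}{s+1}\,g_{s+1},\qquad\text{that is,}\qquad \kappa=s+3, \tag{1.3}$$

posed the determination of the spectrum as an open problem, and conjectured unitarity. The expected helicities [7] are

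$$\pm(s+1),\qquad 2\times\pm(s-1),\qquad 2\times\pm(s-3),\ \dots \tag{1.4}$$

Here we solve this problem. Let $N_\pm(h)$ be the numbers of modes of helicity $h$ with positive and negative norm, and let $N=N_++N_-$. We prove three statements.

**I.** *At the coupling (1.3), for every $s\ge1$,*

$$N(\pm(s+1))=1,\qquad N(h)=\Big\lfloor \frac{(s+1-|h|)^2}{2}\Big\rfloor\quad(1\le|h|\le s),\qquad N(0)=\Big\lceil\frac{s^2}2\Big\rceil . \tag{1.5}$$

*The norms are given by (3.4) and (3.5) below. In particular, for all $s\ge2$ the doublet of helicity $s-1$ contains one state of negative norm.*

For $s=1$ this is the result of [5]. For $s=2$ it confirms the multiplicities of the nonzero helicities found in [6], but not their positivity, and it adds a pair of helicity zero.

**II.** *For $s\ge2$ every nonzero kinetic term (1.2) has modes of both signs of norm. The same holds for the complete quadratic part, including the mixing of different ranks, of any finite sum (1.1) whose last term has $s\ge2$.*

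Unitarity can nevertheless be extended to all ranks if the kinetic term is changed. Decompose the field as

$$A_\mu=A^{[s]}_\mu+(e\cdot e)A_\mu^{[s-2]}+\dots,$$

where $A_\mu^{[l]}$ is a harmonic polynomial of degree $l$ in $e$. Put $\Sigma_{\mu\nu}=e_\mu\,\partial/\partial e^\nu-e_\nu\,\partial/\partial e^\mu$. From the field strength of $A^{[l]}$ and its dual $\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}$ form

$$V=\tfrac12\Sigma^{\mu\nu}F_{\mu\nu},\qquad \tilde V=\tfrac12\Sigma^{\mu\nu}\tilde F_{\mu\nu}.$$

For $l\ge2$ define

$$\hat{\mathcal K}_l=-\frac14\langle F_{\mu\nu}F^{\mu\nu}\rangle+\frac{\langle V^2\rangle}{2(5l-2)}-\frac{\langle\tilde V^2\rangle}{2l(l+1)} . \tag{1.6}$$

Let $\hat{\mathcal K}_1$ be the kinetic term of [5] and $\hat{\mathcal K}_0$ the Maxwell term.

**III.** *For every $l\ge2$ the term (1.6) describes exactly four modes, of helicities $\pm(l+1),\pm(l-1)$, all of positive norm. Hence $\hat{\mathcal K}=\hat{\mathcal K}_s+\hat{\mathcal K}_{s-2}+\dots$ has the spectrum (1.4) and only positive norms. For odd $s$ helicity zero occurs once, as at the second rank.*

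The closest earlier constructions are the following.

- The frame-like triplets of Sorokin and Vasiliev [8] use the same field and the same decomposition into traces, but carry each spin only once.
- The Maxwell-like Lagrangians of Campoleoni and Francia [9] can carry the doublets. They require differential constraints on the gauge parameters, or auxiliary fields, and are not functions of $F$.
- For $l=1$, $V$ and $\tilde V$ are the vector and axial torsion of linearized New General Relativity. The term (1.6) is a higher-spin analogue of its branch with a graviton and a scalar [10].

All our statements concern free fields. We do not construct a non-Abelian completion of (1.6), and we do not treat the mixing of infinitely many ranks.

In Section 2 we find all gauge symmetries of the two kinetic terms. In Section 3 we refine the counting method of [5] so that it also gives the norms, and prove I–III. Section 4 treats the interaction of currents.

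## 2. *Gauge Symmetries and Current Conservation*

For the momentum $p^\mu=(\omega,0,0,k)$ a kinetic term defines a Hermitian matrix $H(p)$. In our convention a scalar of positive norm has $H=\omega^2-k^2$. For (1.2), omitting the factor $\beta/2$,

$$A^\dagger HA=-\frac\kappa2\langle\bar F_{\mu\nu}F^{\mu\nu}\rangle+\langle\bar F_{\mu\nu}e^\nu F^{\mu\rho}e_\rho\rangle,\qquad F_{\mu\nu}=p_\mu A_\nu-p_\nu A_\mu . \tag{2.1}$$

The gauge symmetries are the null vectors of $H$ at $p^2\ne0$. A current is conserved if it is orthogonal to all of them. The vectors $p_\mu\xi(e)$ are always null, and we call any others *complementary*.

By covariance and homogeneity it is enough to look for them in the rest frame $k=0$, $A_0=0$, one spin at a time, as in the spin projector method [11]. Write $e^\mu=(iz,\mathbf y)$, so that $\langle\dots\rangle$ becomes the Gaussian average on $\mathbb R^4$. Conjugating the coefficients of a polynomial in $e$ then amounts to complex conjugation together with $z\to-z$. Thus on fields of parity $\theta=\pm1$ in $z$,

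$$A^\dagger HA=\omega^2\,\theta\,Q,\qquad Q=\big\langle(\kappa-z^2)|\mathbf A|^2-|\mathbf y\cdot\mathbf A|^2\big\rangle . \tag{2.2}$$

For a homogeneous polynomial $P$ of degree $2s$ one has $\langle (e\cdot e)P\rangle=(2s+4)\langle P\rangle$. Therefore $Q$ is a positive multiple of

$$\int_{S^3}\big[(\tau-z^2)|\mathbf A|^2-|\mathbf y\cdot\mathbf A|^2\big],\qquad \tau=\frac{\kappa}{2s+4}.$$

Relative to $\int|\mathbf A|^2$, this form has eigenvalues $\tau-\tau_i$ with real *critical values* $\tau_i$. We now find them.

Let $M=s+3$, let $T_M$ be the Chebyshev polynomial, and put $m=M-L$. Define

$$C_L(z)=\frac{d^LT_M}{dz^L},\qquad E_L(z)=m(M-1)\,C_L-Lz\,C_{L+1}. \tag{2.3}$$

Then $C_L$ is the Gegenbauer polynomial of degree $m$ for the weight $w_L=(1-z^2)^{L-1/2}$. Let $Y_L(\mathbf y)$ be a solid harmonic of spin $L$. There are three kinds of fields.

*Magnetic fields.* These are $\mathbf A=f\,\mathbf y\times\nabla Y_L$ with $1\le L\le s$, and $\theta=(-1)^{s-L}$. On the sphere $f$ is a polynomial in $z$ of degree at most $m-3$ and parity $\theta$, and

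$$Q\propto\int_{-1}^1 w_{L+1}\,(\tau-z^2)|f|^2dz .$$

So $f$ is null exactly when $(\tau-z^2)f$ is proportional to $C_{L+1}$. The critical values are the squares of the $\lfloor(m-1)/2\rfloor$ positive zeros of $C_{L+1}$.

*Electric fields.* These are $\mathbf A=f\,\nabla Y_L+g\,\mathbf y\,Y_L$ with $1\le L\le s+1$, and $\theta=(-1)^{s+1-L}$. Put $u=f+(1-z^2)g/L$. Then $f$ and $u$ are polynomials of degree at most $m-2$ and parity $\theta$, restricted only by $f(1)=u(1)$. They span a space of dimension $2\lfloor m/2\rfloor-1$. Separating the parts of $\mathbf A$ orthogonal and parallel to $\mathbf y$ gives

$$Q\propto\int_{-1}^1 w_L\big[(L+1)(\tau-z^2)|f|^2+L(\tau-1)|u|^2\big]dz .$$

The polynomial $P=mC_L-zC_{L+1}$ has degree $m-2$. With weight $w_L$ it is orthogonal to $(1-z^2)g$ whenever $\deg g\le m-4$. Hence $\int w_LPf$ is a fixed nonzero multiple of $f(1)$. Introducing a Lagrange multiplier for the restriction, we find that a null vector satisfies

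$$(L+1)(\tau-z^2)f=\gamma P+\gamma'C_L,\qquad L(\tau-1)u=-\gamma P .$$

The Gegenbauer equation at $z=1$ gives $P(1)=-m(m-1)C_L(1)/(2L+1)$. For $\tau\ne1$ the condition $f(1)=u(1)$ is then equivalent to $L\gamma'=m(m-1)\gamma$, that is, to $(\tau-z^2)f\propto E_L$.

At each zero of $C_{L+1}=C_L'$, and at infinity, $E_L$ has the sign of $C_L$. It therefore has $m$ simple real zeros, *interlaced by the zeros of $C_{L+1}$*. Also $E_L(1)=m(m-1)C_L(1)+LP(1)\neq0$. The squares of the positive zeros thus give $\lfloor m/2\rfloor$ critical values. The remaining $\lfloor m/2\rfloor-1$ equal $1$ and belong to $f=0$, $u(1)=0$.

*Spin zero.* Here $\mathbf A=g\,\mathbf y$ and $\theta=(-1)^{s+1}$. There are $\lfloor(s+1)/2\rfloor$ such fields, all with critical value $1$.

Explicitly,

$$C_L\propto\sum_j(-1)^j\frac{(M-j-1)!}{j!\,(m-2j)!}(2z)^{m-2j}, \tag{2.4}$$

and $E_L$ is obtained by multiplying the $j$-th term by $m(m-1)+2Lj$. For the highest spins (with $L\ge1$), the critical values of $\kappa$ are the roots of the following polynomials.

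| $L$ | magnetic, from $C_{L+1}$ | electric, from $E_L$ |
|---|---|---|
| $s+1$ | none | $\kappa-s-2$ |
| $s$ | $\kappa-1$ | $\kappa-s-3$ |
| $s-1$ | $\kappa-3$ | $\kappa^2-(s+5)\kappa+\frac{(s+2)^2}{s+1}$ |
| $s-2$ | $\kappa^2-6\kappa+\frac{3(s+2)}{s+1}$ | $\kappa^2-(s+8)\kappa+\frac{3(s+2)(s+3)}{s+1}$ |

The coupling (1.3) corresponds to $\tau=z_0^2$ with $z_0=\sqrt{M/(2M-2)}<1$. In Appendix A we prove that *among the numbers $C_{L+1}(z_0)$ and $E_L(z_0)$, $1\le L\le s+1$, only $E_s(z_0)$ vanishes*. The only complementary null vectors are therefore $\mathbf A=z\nabla Y_s$. Covariantly,

$$A_\mu=X\,\frac{\partial\zeta}{\partial e^\mu},\qquad X=p\cdot e, \tag{2.5}$$

where $\zeta$ is harmonic of degree $s$ and transverse to $p$.

We shall need $\zeta$ in a helicity basis. Let $\varepsilon_\pm=(0,1,\pm i,0)/\sqrt2$ and $\tilde p=(k,0,0,\omega)$, and put $y_\pm=\varepsilon_\pm\cdot e$, $\tilde X=\tilde p\cdot e$. The solid harmonic of helicity $h\ge0$ is

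$$\zeta_h=y_+^h\big(\tilde X^{s-h}+c_1\,p^2y_+y_-\tilde X^{s-h-2}+\dots\big), \tag{2.6}$$

with numerical coefficients. It has degree $s-h$ in the momentum.

We turn to the kinetic term (1.6). On harmonic polynomials of degree $l$, the operators $\mathbf R=\mathbf y\times\nabla$ and $\mathbf B=z\nabla-\mathbf y\,\partial_z$ are the anti-Hermitian generators of $SO(4)$. The first preserves $\theta$ and the second reverses it. So (2.2) is replaced by $A^\dagger HA=\omega^2\theta\hat Q$, where

$$\hat Q=\Big\langle|\mathbf A|^2-\frac{|\mathbf B\cdot\mathbf A|^2}{5l-2}-\frac{|\mathbf R\cdot\mathbf A|^2}{l(l+1)}\Big\rangle .$$

These polynomials contain one multiplet $Z_L$ of each spin $L=0,\dots,l$. On it

$$-\mathbf R^2=L(L+1),\qquad -\mathbf B^2=l(l+2)-L(L+1),\qquad \mathbf R\cdot\mathbf B=\mathbf B\cdot\mathbf R=0 .$$

The eigenvalues of $\hat Q$ are therefore

$$\frac{L(L+1)-(l-2)(l-1)}{5l-2}\ \ \text{on}\ \ \mathbf BZ_L,\qquad 1-\frac{L(L+1)}{l(l+1)}\ \ \text{on}\ \ \mathbf RZ_L, \tag{2.7}$$

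and $1$ on the orthogonal complement. There are exactly two complementary multiplets, $\mathbf BZ_{l-2}$ and $\mathbf RZ_l$. The covariant form of the second is

$$A_\mu=\epsilon_{\mu\nu\rho\sigma}\,p^\nu e^\rho\,\frac{\partial\zeta}{\partial e_\sigma}, \tag{2.8}$$

with $\zeta$ as in (2.6), of degree $l$.

## 3. *Counting Propagating Modes*

In [5] the modes are counted by the drop of the rank of $H$ on the mass shell. This does not give their norms, and it misses solutions which grow with time. We use instead the orders and signs of the zeros of the eigenvalues. These form the sign characteristic of Gohberg, Lancaster and Rodman [12]. Related algebraic counts of degrees of freedom are given in [13]. We derive what we need.

Fix $k>0$ and write $H=H_0+\omega H_1+\omega^2H_2$. The equation $H(i\partial_t)A=0$ conserves the Klein–Gordon product

$$(B,A)=B^\dagger H_1A+(i\dot B)^\dagger H_2A+B^\dagger H_2\,i\dot A .$$

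By covariance under complex boosts, the rank of $H$ is constant for $\omega\neq\pm k$, so these frequencies give only pure gauge fields. The positive-frequency solutions are

$$A(t)=\operatorname{Res}_{\omega=k}e^{-i\omega t}u_A(\omega),$$

where $u_A$ is meromorphic and $Hu_A$ is regular at $\omega=k$.

Put $u^*(\omega)=u(\bar\omega)^\dagger$. At $t=0$ the product is the double residue of

$$u_B^*(\omega')\,\frac{H(\omega)-H(\omega')}{\omega-\omega'}\,u_A(\omega).$$

Take the $\omega$ contour inside the $\omega'$ contour. The term with $H(\omega)$ drops out, and Cauchy's formula applied to the other term gives

$$(B,A)=\operatorname{Res}_{\omega=k}\,u_B^*Hu_A . \tag{3.1}$$

Rellich's theorem [14] states that a Hermitian matrix depending analytically on a real parameter has analytic eigenvalues $\mu_a$ and analytic orthonormal eigenvectors $u_a$. Eigenvalues which vanish identically give the pure gauge solutions, and these are orthogonal to all solutions.

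Any other eigenvalue has the form $\mu_a=c_a(\omega-k)^{r_a}+\dots$ with $c_a\neq0$. It gives $r_a$ solutions, $u=u_a/(\omega-k)^i$ with $1\le i\le r_a$. By (3.1) their Gram matrix vanishes for $i+i'\le r_a$ and equals $c_a$ for $i+i'=r_a+1$. It is nondegenerate, with signature $0$ for even $r_a$ and $\operatorname{sign}c_a$ for odd $r_a$.

Let $\sigma$ denote the number of positive minus the number of negative eigenvalues of $H$. We have shown that, for each helicity,

$$N=\sum_a r_a,\qquad N_+-N_-=\tfrac12\big(\sigma|_{\omega>k}-\sigma|_{\omega<k}\big). \tag{3.2}$$

The drop of the rank is the number of $a$ with $r_a>0$. For our Lagrangians both expressions in (3.2) can be evaluated off the mass shell.

*The number of modes.* The field strength depends only on $A_1$, $A_2$ and $\varphi=F_{03}$. Passing to these variables removes the null vectors $p_\mu\xi$. The three blocks of $H$ become homogeneous in $(\omega,k)$, of degrees $2$, $1$ and $0$.

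Let $n(h)$ be the number of components of $A_1,A_2$ with helicity $h$. In this sector $\det H$ has degree $2n(h)$. If there is no complementary null vector, the determinant vanishes only at $\omega=\pm k$. The reflection of $x^3$ exchanges these two zeros, so each has order $n(h)$.

Suppose instead that there is exactly one complementary null vector $v$. Choose it polynomial in $(\omega,k)$ and without a common factor, with $A_i$ of degree $\delta$ and $\varphi$ of degree $\delta+1$. The adjugate of $H$ is then $f\,vv^\dagger$, where $f$ is a polynomial of degree $2n-2-2\delta$ vanishing only at $\omega=\pm k$. The trace of the adjugate is the product of the nonzero eigenvalues. Hence, in the two cases,

$$N(h)=n(h)\qquad\text{or}\qquad N(h)=n(h)-1-\delta . \tag{3.3}$$

*The norms.* Return to the components of $A_\mu$, and take them with definite weight $w$ under boosts along $x^3$. For a tensor of rank $s+1$ one has $w\equiv s+1-h \pmod 2$. By boost invariance the entry of $H$ between weights $w$ and $w'$ is a constant times

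$$(\omega+k)^{1-(w+w')/2}\,(\omega-k)^{1+(w+w')/2}.$$

Exchanging $\omega$ and $k$ multiplies this entry by $-(-1)^{(w+w')/2}$. After a change of signs of the basis vectors, the exchange sends $H$ to $-H$ for even weights and to $H$ for odd weights. Thus

$$N_+(h)-N_-(h)=\begin{cases}0,& s+1-h\ \text{odd},\\ \sigma(h),& s+1-h\ \text{even},\end{cases} \tag{3.4}$$

where $\sigma(h)$ is the signature of $\theta Q$ in the rest frame. Each multiplet of spin $L\ge|h|$ contributes one state to it.

### 3.1 *Vector and Second-Rank Gauge Fields*

For the vector field $n(\pm1)=1$, $n(0)=0$ and $\sigma(\pm1)=1$. This gives the two photons.

For $s=1$, $\kappa=4$ we have $n(2)=1$ and $n(1)=n(0)=2$. The null vector (2.5) of helicity one is $X\varepsilon_+$, with $\delta=1$. That of helicity zero has $A_i=0$ and $\varphi\propto p^2X$, so $\delta=0$ after division by $p^2$. Hence $N(2)=1$, $N(1)=0$ and $N(0)=1$.

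Spin two, magnetic spin one and spin zero contribute $+1$, $+1$ and $-1$ to the signature. So $\sigma(2)=\sigma(0)=1$, and we recover the three positive modes of [5].

### 3.2 *Non-Abelian Tensor Gauge Field of Arbitrary Rank*

Take the coupling (1.3) with $g_{s+1}>0$. By parity we may assume $h\ge0$. Put $j=s+1-h$.

There are $\lfloor(s+2-|h|)^2/4\rfloor$ monomials in $e$ of degree $s$ and helicity $h$. The index $i$ of $A_i$ adds helicity $\pm1$, so

$$n(h)=\lfloor j^2/2\rfloor+j+1\quad(h\ge1),\qquad n(0)=\lfloor(s+1)^2/2\rfloor .$$

For $h=s+1$ there is no complementary null vector. For $1\le h\le s$ there is one, given by (2.5) and (2.6). On shell it has $A_i=hX\tilde X^{s-h}y_+^{h-1}\varepsilon_{+i}\ne0$, so it has no common factor and $\delta=j$.

For $h=0$ both $A_i$ and $\varphi\propto p^2X\,\partial\zeta/\partial\tilde X$ are divisible by $p^2$, while $\varphi/p^2$ does not vanish on shell. So $\delta=s-1$. Formula (3.3) now gives (1.5). The sum over all helicities is

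$$2\binom{s+3}{3}-s^2-4s=\frac{s^3+3s^2-s+6}{3}.$$

To find the norms, let $\nu(P)$ be the number of zeros of a polynomial $P$ above $z_0$. By Section 2 the signatures of $Q$ on the magnetic and electric fields of spin $L\ne0,s$ are

$$\sigma_L^{\rm mag}=\lfloor(m-1)/2\rfloor-2\nu(C_{L+1}),\qquad \sigma_L^{\rm el}=1-2\nu(E_L).$$

By interlacing, $\nu(E_L)-\nu(C_{L+1})$ is $0$ or $1$. Hence

$$\sigma_L^{\rm el}-\sigma_L^{\rm mag}=\rho_L-\lfloor(m-1)/2\rfloor,\qquad \rho_L=\operatorname{sign}\big[E_L(z_0)\,C_{L+1}(z_0)\big].$$

This relation also holds for $L=s$, where $\rho_s=0$. Spin zero enters (3.4) only for odd $s$, and then the relation holds if we set $\rho_0=0$.

Multiply by $(-1)^{s+1-L}$ and sum over $L\ge |h|$. For even $j$ the integer parts $0,1,1,2,2,\dots$ cancel in pairs, and we obtain

$$N_+(h)-N_-(h)=\sum_{L=|h|}^{s+1}(-1)^{s+1-L}\rho_L\qquad(s+1-h\ \text{even}). \tag{3.5}$$

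The table of Section 2 gives $\rho_{s+1}=1$. For $L=s-1\ge1$ its entries at $\kappa=s+3$ are $s>0$ and $-(s+3)+1/(s+1)<0$, so $\rho_{s-1}=-1$. Therefore $N_+(s-1)=N_-(s-1)=1$ for all $s\ge2$. This proves statement I.

In the same way $\rho_{s-2}=-1$ for $s\ge3$. The pairs $(N_+,N_-)$ for the lowest ranks are:

| | $h=\pm4$ | $\pm3$ | $\pm2$ | $\pm1$ | $0$ |
|---|---|---|---|---|---|
| rank 2 | | | (1,0) | (0,0) | (1,0) |
| rank 3 | | (1,0) | (0,0) | (1,1) | (1,1) |
| rank 4 | (1,0) | (0,0) | (1,1) | (2,2) | (3,2) |

The sum (3.5) has at most $s+2$ terms, so the total number of negative-norm modes is $s^3/6+O(s^2)$.

### 3.3 *Arbitrary Coupling Constants*

Let $s\ge2$. By (3.4), both signs of norm occur as soon as $N(h)>0$ for some odd $s+1-h$.

Suppose first that $\beta=0$ or $\kappa\notin\{1,s+2,s+3\}$. Then $Q$ is nondegenerate on the spins $s$ and $s+1$. Hence $N(s)=n(s)=2$.

Now let $\kappa\in\{1,s+2,s+3\}$, and consider helicity $s-2$. Exactly one of the four linear entries of the table in Section 2 vanishes. The other sectors are nondegenerate, for the following reasons.

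- The electric entry for $L=s-1$ has no integer root, since its constant term is not an integer. The same is true of the magnetic entry for $L=s-2\ge1$.
- The electric entry for $L=s-2$ takes the nonzero values $2s+5+\frac6{s+1}$, $\frac{3(s+2)(1-s)}{s+1}$ and $\frac{(s+3)(1-2s)}{s+1}$.
- Spin zero is nondegenerate because $\tau\ne1$.

So there is exactly one complementary null vector of helicity $s-2$. It is (2.8) for $\kappa=1$ and (2.5) for $\kappa=s+3$, with $\zeta$ of degree $s$. For $\kappa=s+2$ it is $A_\mu=\partial\zeta/\partial e^\mu$, with $\zeta$ of degree $s+1$. In each case $\delta\le3$.

For $s\ge3$ we have $n(s-2)=8$, and so $N(s-2)\ge4$. For $s=2$ the reflection of $x^2$ splits helicity zero into two sectors with $n=2$ each. One of them contains no null vector and therefore has two modes.

This proves statement II for $\mathcal K_s$. Appendix B extends it to the Lagrangian with mixing terms.

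### 3.4 *Unitary Tensor Gauge Field*

Consider (1.6) with $l\ge2$. By (2.7), the number of complementary null vectors is two for $|h|\le l-2$, one for $|h|=l-1$ and $|h|=l$, and zero for $|h|=l+1$.

We first show that on the mass shell *each helicity has at most two null vectors*, modulo $p_\mu\xi$. The field equation has the form

$$p^\mu\big(F_{\mu\nu}+\Sigma_{\mu\nu}\chi+\tilde\Sigma_{\mu\nu}\tilde\chi\big)=0, \tag{3.6}$$

where $\chi$ and $\tilde\chi$ are nonzero numerical multiples of $V$ and $\tilde V$.

At $p^2=0$ we have $p^\mu F_{\mu\nu}=-p_\nu\,(p\cdot A)$. With a suitable orientation, the dual of the bivector $p\wedge\varepsilon_\pm$ is $\pm i\,p\wedge\varepsilon_\pm$. Contracting (3.6) with $\varepsilon_\pm^\nu$ therefore gives

$$D_\pm(\chi\pm i\tilde\chi)=0,\qquad D_\pm=p^\mu\varepsilon_\pm^\nu\Sigma_{\mu\nu}.$$

The $D_\pm$ are raising operators of the two $sl(2)$ factors of the Lorentz algebra, and the harmonic polynomials form the representation $(l/2,l/2)$. So the kernel of $D_\pm$ has dimension $l+1$. It is spanned by $X^{l-r}y_\pm^r$, $0\le r\le l$, which have helicities $\pm r$.

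If both combinations $\chi\pm i\tilde\chi$ vanish, then $V=\tilde V=0$ and (3.6) gives $p\cdot A=0$. Modulo $p_\mu\xi$ we can write $A=\varepsilon_+a_++\varepsilon_-a_-$. Then

$$V=D_+a_++D_-a_-,\qquad \tilde V=i(D_+a_+-D_-a_-),$$

so $D_\pm a_\pm=0$. These solutions have helicities $\pm1,\dots,\pm(l+1)$, each once.

The number of null vectors of helicity $h$ is thus at most the number of the intervals

$$[0,l],\qquad[-l,0],\qquad[1,l+1],\qquad[-l-1,-1]$$

which contain $h$. This number never exceeds two. For $|h|\le l-2$ the rank of $H$ therefore does not drop on the mass shell, and there are no modes.

For the remaining helicities we have $n(l+1)=1$, $n(l)=2$ and $n(l-1)=4$. For $h=l$ and $h=l-1$ the null vector (2.8) has, on shell, $A_i\propto\tilde X^{l-h+1}y_+^{h-1}\varepsilon_{+i}\neq0$. So $\delta=1$ and $\delta=2$ respectively, and (3.3) gives

$$N(l+1)=1,\qquad N(l)=0,\qquad N(l-1)=1 .$$

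It remains to find the two signs. In the rest frame helicity $l+1$ has a single state, with $\theta=1$ and eigenvalue $1$. So $\sigma(l+1)=1$.

Helicity $l-1$ has six states, obtained by coupling the vector index of $\mathbf A$ to the multiplets $Z_L$. Three come from $Z_l$ and one from $Z_{l-2}$, and these have $\theta=1$. Two come from $Z_{l-1}$ and have $\theta=-1$. All six have total spin at least $l-1$. By (2.7), $\hat Q$ is positive on them, except for the null vector $\mathbf RZ_l$, which has $\theta=1$. Hence

$$\sigma(l-1)=3-2=1 .$$

By (3.4) both modes have positive norm, and parity gives the negative helicities.

Finally, the decomposition into the $A^{[l]}$ is algebraic and commutes with $A\mapsto F$. Thus $\hat{\mathcal K}$ is a local quadratic form in $F_{\mu\nu,\lambda_1\dots\lambda_s}$, invariant under $\delta A_\mu=\partial_\mu\xi$ with unconstrained $\xi$. Each nonzero helicity $\pm(l-1)$ is supplied once by $\hat{\mathcal K}_l$ and once by $\hat{\mathcal K}_{l-2}$. This proves statement III.

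## 4. *Interaction of Currents*

A conserved current is orthogonal to the eigenvectors with $\mu_a\equiv0$. The exchange amplitude is therefore

$$J'^\dagger H^{-1}J=\sum_{\mu_a\not\equiv0}\frac{(J'^\dagger u_a)(u_a^\dagger J)}{\mu_a(\omega)} .$$

An eigenvalue with $r_a\ge2$ would produce both signs of norm. So for $\hat{\mathcal K}$ every zero is simple and has $c_a>0$, and

$$\operatorname{Res}_{\omega=k}\,J^\dagger H^{-1}J=\sum_{r_a=1}\frac{|u_a^\dagger J|^2}{c_a}. \tag{4.1}$$

This is a sum of $2s+2$ nonnegative terms for even $s$ and of $2s+1$ for odd $s$. For $s=1$ they are the three terms found in [5].

For the kinetic term (1.2), the negative norms at the third rank can be seen directly, without the method of Section 3. In the variables $A_i$ ($i=1,2$) and $\varphi$, with $e_\parallel^2=(e^3)^2-(e^0)^2$, eq. (2.1) reads

$$A^\dagger HA=\Big\langle (X^2-\kappa p^2)|A_i|^2+p^2|A_ie^i|^2+2\tilde X\operatorname{Re}(\bar\varphi A_ie^i)+(\kappa-e_\parallel^2)|\varphi|^2\Big\rangle . \tag{4.2}$$

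Take $s=2$ and $\kappa=5$. The general field of helicity one is

$$A_i=a\,\varepsilon_{-i}\,y_+^2+\varepsilon_{+i}\big(b\,y_+y_-+\tfrac12c\,e_\parallel^2+S_{\alpha\beta}e^\alpha e^\beta\big),\qquad \varphi=y_+\varphi_\alpha e^\alpha ,$$

where $\alpha,\beta=0,3$ and $S$ is traceless. The equation for $\varphi_\alpha$ is algebraic and gives $\varphi_\alpha=-2(a+b+c)\tilde p_\alpha-2S_{\alpha\beta}\tilde p^\beta$. Substituting this into (4.2),

$$A^\dagger HA=-(\omega^2-k^2)\operatorname{Re}\big[2|a|^2+2|b|^2+20\bar ab+2|c|^2+6\bar c(2a+b)\big]-4\operatorname{Re}\big[(2\bar a+\bar b-\bar c)\,S_{\alpha\beta}p^\alpha p^\beta\big].$$

The tensor $S$ is a Lagrange multiplier which imposes $c=2a+b$. What remains is

$$-(\omega^2-k^2)\big(34|a|^2+52\operatorname{Re}\bar ab+10|b|^2\big).$$

Currents $J_a,J_b$ coupled to $a,b$ have only transverse components, so they are conserved in all three indices. Their amplitude is

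$$\frac{5|J_a|^2-26\operatorname{Re}\bar J_aJ_b+17|J_b|^2}{168\,(\omega^2-k^2)} . \tag{4.3}$$

The residue is positive for $J_b=0$ and negative for the totally symmetric current $J_a=J_b$.

The pair of helicity zero is $A_i=\epsilon_{ij}e^j\,v_\alpha e^\alpha$. For it (4.2) gives $H=-4(2p^2\eta_{\alpha\beta}-p_\alpha p_\beta)$, which is nondegenerate off shell, so no gauge symmetry acts on $v$. The propagator

$$-\frac18\Big(\frac{\eta_{\alpha\beta}}{p^2}+\frac{p_\alpha p_\beta}{(p^2)^2}\Big)$$

has a double pole, in agreement with $N_+(0)=N_-(0)=1$.

## *Appendix A. Absence of Further Gauge Symmetries*

We show that $C_{L+1}(z_0)\ne0$, and that $E_L(z_0)\ne0$ for $L\ne s$. Here $M\ge4$ and $(2z_0)^2=2x$ with $x=M/(M-1)$. Let $q^v$ be the exact power of a prime $q$ dividing $M$. Divisibility of rational numbers is understood $q$-adically. For odd $q$ the exponent of $q$ in $(2i+1)!$ is at most $2i/(q-1)$.

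Write $m=2J+\epsilon$ with $\epsilon=0,1$. Dividing (2.4) by its term $j=J$ gives

$$1+\sum_{i=1}^J(-x)^i\binom Ji\frac{(M-J)(M-J+1)\cdots(M-J+i-1)}{(2i-1+2\epsilon)!!}. \tag{A.1}$$

Since $M\ge4$, we can choose $q^v\ne3$. Then every term of the sum is divisible by $q$, and (A.1) is nonzero. This settles all the polynomials $C$.

For $E_L$ with even $m$, the $i$-th term acquires the factor $1-Li/[J(M-1)]$. Since $\frac iJ\binom Ji$ is an integer, the same argument applies.

For odd $m$ the factor is $1-Li/(JM)$. The case $J=1$ is $L=s$. Let $J\ge2$ and $b=2J+3$. Since $L=M-2J-1\ge1$, we have $7\le b\le M+1$. After multiplication by $-3(M-1)/(J-1)$ the series becomes

$$S=M^2-(J-2)M-b-\sum_{i=2}^J(-1)^iS_i,$$

$$S_i=3x^{i-1}\frac{(J-2)!}{(J-i)!}\binom{M-J+i-1}{i}\frac{JM-Li}{(2i+1)!!}.$$

If $M$ is even, all the $S_i$ are even and $S$ is odd. Let $M$ be odd, and suppose that $S=0$. Expanding $S_2$ in $M$ gives

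$$S=2M-b\Big(1-\frac{MJ(J-2)}5\Big)+\frac{M^2}5\,I+S_3-S_4+\dots, \tag{A.2}$$

where $I$ is a $q$-adic integer.

The term $S_3$ is a multiple of $M^2(J-2)/35$, and $S_4$ is a multiple of $M^3(J-2)(J-3)/315$. For $i\ge5$ the exponent of $q$ in $(2i+1)!!/3$ is at most $i-3$. Indeed, for $q\ge5$ it is at most $\lfloor i/2\rfloor$. For $q=3$ it is at most $i-1-\lfloor i/3\rfloor$, and it equals $2$ at $i=5$. Hence $q^{2v}$ divides $S_i$ for $i\ge5$.

Let $q^v\ne5$. The bracket in (A.2) is then a unit and all other terms are divisible by $q^v$, so $q^v\mid b$. For $q=3$ this gives $3\mid J-3$, and for $q=7$ it gives $7\mid J-2$. Returning to (A.2), we find

$$q^{2v}\mid 2M-b\quad(q\ne5),\qquad q^{v+1}\mid 2M-b\quad(q=5,\ v\ge2). \tag{A.3}$$

If the exponent of $5$ in $M$ is not one, then $M\mid b$ and so $b=M$. This contradicts (A.3).

Otherwise $M=5\mu$, with $\mu\ge3$ odd and prime to $5$. Then $b=a\mu$ with $a\in\{1,3,5\}$, and (A.3) gives $\mu\mid10-a$. Since $b\ge7$, only two cases remain.

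- For $M=45$, $J=3$, eq. (A.2) gives $S\equiv-9(1-27)\equiv4\pmod5$.
- For $M=35$, $J=9$, all $S_i$ with $i\ge3$ are divisible by $7^3$. For $i=3,4$ use $J-2=7$ and $\binom{28}{3}=7\cdot468$. For $i\ge5$ the exponent is at least $i-1-\lfloor i/3\rfloor\ge3$. The rest of $S$ is $959-695331/34=-7^2\cdot13525/34$, which is not divisible by $7^3$.

Thus $S\ne0$ in all cases.

## *Appendix B. Mixing of Different Ranks*

Let $A^{(i)}$ be the field of degree $i$ in $e$. By eqs. (4) and (5) of [6], the quadratic part of $g_{r+1}\mathcal L_{r+1}+g'_{r+1}\mathcal L'_{r+1}$ couples $A^{(i)}$ to $A^{(2r-i)}$ through a positive multiple of the corresponding bilinear form (1.2). Suppose that the last nonzero term of (1.1) has $r=s\ge2$. Two fields are then coupled only if the sum of their degrees is even and at most $2s$.

Consider helicity $s$ in the fields of degree $i\equiv s \pmod 2$. It occurs only for $i\ge s$, so this sector of the Lagrangian is just that of $\mathcal K_s$. The first case of Section 3.3 is therefore unchanged.

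In the second case $0<\tau<1$. We claim that, for $i<s$ and any complex $p\ne0$, a field $A^{(i)}$ orthogonal to all $B=A^{(2s-i)}$ has $F=0$. The pairing is proportional to $\langle\bar B^\nu W_\nu\rangle$, where

$$W_\nu=p^\mu\big(\tau (e\cdot e)F_{\mu\nu}-F_{\mu\rho}e^\rho e_\nu+F_{\nu\rho}e^\rho e_\mu\big).$$

This polynomial has degree $i+2\le2s-i$. Take $B$ to be a power of $e\cdot e$ times an arbitrary polynomial of degree $i+2$. Since the Wick pairing is nondegenerate, we get $W=0$.

At fixed $e$, the equation $W=0$ is Maxwell's equation for the inverse metric

$$\eta^{\mu\nu}-\frac{e^\mu e^\nu}{\tau\,(e\cdot e)} .$$

This metric is nondegenerate because $\tau\ne1$, and for generic $e$ the momentum $p$ is not null in it. Hence $F=0$, as claimed.

Now remove the null vectors $p_\mu\xi$ and group the fields into degrees below $s$, equal to $s$ and above $s$. The full matrix is

$$\begin{pmatrix}H_{11}&H_{12}&G^*\\ H_{21}&H_s&0\\ G&0&0\end{pmatrix},$$

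where $H_s$ is the matrix of $\mathcal K_s$. The matrix $G$ is block triangular, and we have just shown that its diagonal blocks are injective. So it has an analytic left inverse near $\omega=k$.

For a solution $u=(u_1,u_2,u_3)$ the last row makes $u_1$ regular, and we may set $u_1=0$. The second row then says that $H_su_2$ is regular. The first row can be solved for $u_3$ whatever $u_2$ is. The product (3.1) reduces to $\operatorname{Res}u_2^*H_su_2$. The modes and their norms are therefore those of $\mathcal K_s$, which completes the proof of statement II.
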